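\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheoremstyle{prenum}{\topsep}{\topsep}{\slshape}{0pt}{\bfseries}{.}{ }
  {\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{prenum}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{{\em et al.~}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}

\title{Long-Range Fractional Revival\\ in Group Schemes and Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

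\begin{abstract}
A continuous-time quantum walk has fractional revival on a set of vertices if, at some time, it applies a unitary gate to that set and leaks no amplitude elsewhere. We determine all gates that a graph in the conjugacy class scheme of a finite group can apply to pairwise non-adjacent vertices. The answer depends on the least distance in the set, and it stabilizes at distance four. From there on, the gate acts on a central subgroup and is a tensor product of gates of $p$-power order on its Sylow $p$-subgroups. Conversely, every such gate with Galois-invariant phases occurs in abelian Cayley graphs at distance proportional to the valency. In particular, revival between two vertices at distance at least four has a dyadic angle and forces perfect state transfer. We also determine the angles that occur in weighted vertex-transitive graphs. Between non-adjacent vertices they are exactly the rational multiples of $\pi$, and each occurs at arbitrarily large distance.
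\end{abstract}

\section{Introduction}

A quantum walk on a graph describes the motion of one excitation in a network of interacting qubits. Since the work of Bose \cite{bose}, a basic aim has been to find networks that act on distant sites without external control. Perfect state transfer moves the excitation from one site to another. Fractional revival divides it among a few sites, which entangles them.

On weighted paths, any division between the two ends can be engineered (see Genest \etal \cite{gvz}). Networks with more symmetry are more rigid. Chan \etal \cite{cctvz} gave a spectral criterion for revival between two vertices of a graph in an association scheme, and worked it out for the binary Hamming scheme. They asked about revival among several vertices in association schemes, and about other cubelike graphs. A general framework for several vertices was set up in \cite{fund}. Criteria for two vertices are now known for abelian Cayley graphs \cite{cl,wwl} and for normal Cayley graphs \cite{fhlz,ss}.

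These criteria test a given graph. They do not say which amplitudes can be produced at which distances, and that is the question we study. Two-vertex revival in a symmetric network is described by an angle. The cocktail party graphs give every rational multiple of $\pi$ at distance two. The examples at large distance in \cite{cctvz} all have dyadic angles, that is, angles $m\pi/2^k$.

Our first result (Theorem~\ref{thm:main}) classifies the gates that occur on any number of pairwise non-adjacent vertices in a group scheme. The graphs in these schemes are the normal Cayley graphs, which include all abelian Cayley graphs and so all cubelike graphs. There are three regimes, according as the least distance in the set is two, three, or at least four. In the last regime different primes cannot interact, whatever the group and whatever the weights. For two vertices, this means that the angle is dyadic, so that every revival other than perfect state transfer leads to balanced revival. Every gate in the last regime occurs in unweighted graphs at distance linear in the valency, which is the best possible order (Theorem~\ref{thm:linear}).

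Our second result (Theorem~\ref{thm:all}) shows that the dyadic restriction does not follow from vertex-transitivity. Every rational multiple of $\pi$ is the angle of a revival at arbitrarily large distance in a Cayley graph with positive integer weights. No other angle occurs between non-adjacent vertices of a weighted vertex-transitive graph. The proof combines the Odd graphs with a $p$-adic inverse spectral problem for Jacobi matrices.

For Cayley graphs of abelian $2$-groups the dyadic restriction is known, since the denominator of the revival time divides the order of the group \cite{fhlz}. It has a counterpart for transversal gates of qubit stabilizer codes \cite{aj}. The proof of Theorem~\ref{thm:linear} adapts arithmetic secret sharing over $\ZZ/p^e\ZZ$ \cite{crx}. Its cubelike case is closely related to the good quantum codes with transversal diagonal gates in \cite{gg,nguyen,sj}.


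\section{Preliminaries}

A {\em weighted graph} $X$ is given by a real symmetric matrix $A$ with zero diagonal. The nonzero entries are the edges, and distance is measured by counting edges. A {\em graph} has all weights equal to $1$. The transition matrix of $X$ is
\[ U(t)=e^{-\ii tA}. \]
Following \cite{fund}, we say that $X$ has {\em revival on a set $K$} at time $\tau>0$ if $U(\tau)\ee_a$ is supported on $K$ for all $a\in K$. The block of $U(\tau)$ indexed by $K$ is the {\em gate}. The {\em separation} of $K$ is the least distance between two of its vertices. The minimal nonempty sets with revival at time $\tau$ are the components of the support of $U(\tau)$. We call them the {\em fibres}.

If $X$ is vertex-transitive or lies in an association scheme, then $U(\tau)$ is symmetric with constant diagonal. So a fibre $\{a,b\}$ of size two satisfies
\[ U(\tau)\ee_a=e^{\ii\zeta}(\cos\vartheta\,\ee_a+\ii\sin\vartheta\,\ee_b),\qquad \sin\vartheta\ne0 . \]
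We call $\vartheta$, taken modulo $\pi$, the {\em angle}. Perfect state transfer has angle $\pi/2$, and {\em balanced} revival has angle $\pm\pi/4$.

Every $x\in\QQ/\ZZ$ is uniquely a sum of {\em $p$-parts} $x_p\in\ZZ[1/p]/\ZZ$. We write $\ZZ_{(p)}$ for the ring of rationals with denominator prime to $p$.

We identify a weighted Cayley graph on a finite group $G$ with the element $A=\sum_g A(g)g$ of the group algebra. It is {\em normal} if $A$ is central. A central element $A$ has eigenvalues $\theta_\chi$, for $\chi\in\Irr(G)$, and
\[ \theta_\chi=\frac{1}{\chi(1)}\sum_g A(g)\chi(g),\qquad A(g)=\frac1{|G|}\sum_\chi\theta_\chi\,\chi(1)\chi(g^{-1}). \]
A {\em rational class} consists of all conjugates of all generators of a cyclic subgroup. Applying Galois automorphisms to the two formulas gives the following standard facts (compare \cite{gs}).

\begin{lemma}\label{lem:galois}
Let $A$ be central in $\CC[G]$. If its eigenvalues are rational, then its support is a union of rational classes. Moreover, the following are equivalent:
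\begin{enumerate}[(i)]
\item the coefficients and the eigenvalues of $A$ are rational;
\item the coefficients are rational and constant on rational classes;
\item the eigenvalues are rational and constant on Galois orbits of characters.
\end{enumerate}
The sum of the elements of a rational class has integer eigenvalues. \qed
\end{lemma}


\section{Association Schemes}

A {\em commutative association scheme} is a set of commuting $01$-matrices $A_0=I,A_1,\dots,A_d$ that sum to $J$, are permuted by transposition, and span an algebra (see \cite{bcn}). We write $E_0,\dots,E_d$ for the minimal idempotents of this Bose--Mesner algebra. The conjugacy class sums of a group $G$ form the {\em group scheme} of $G$, whose algebra is the centre of $\CC[G]$.

We begin by extending the integrality result of \cite{cctvz} to several vertices and arbitrary weights.

\begin{theorem}\label{thm:rational}
Let $X$ be a weighted graph in the Bose--Mesner algebra of a commutative scheme, and let $\tau>0$. The partition into fibres is defined by a union of classes of the scheme. If no fibre contains an edge, then $\tau\theta/2\pi$ is rational for every eigenvalue $\theta$. If in addition $X$ is a graph with an edge, then its eigenvalues are integers.
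\end{theorem}
\begin{proof}
The support of $U(\tau)$ is a union of classes. The equivalence relation it generates is the support of a high power of the sum of $I$ and these classes, so it is also a union of classes. The classes inside this relation span a subalgebra that contains $I$ and $U(\tau)$.

Let $F$ be a minimal idempotent of this subalgebra. It is a sum of some of the $E_r$, and $U(\tau)$ is a scalar on its image. So the eigenvalues of $\tau A/2\pi$ on that image are congruent modulo $\ZZ$. If no fibre contains an edge, their sum is $\tau\tr(AF)/2\pi=0$, and hence they are rational.

For a graph, the valency is a nonzero integer eigenvalue. Thus $\tau/2\pi$ is rational, and all eigenvalues are rational algebraic integers.
\end{proof}

\subsection{Distance-Regular Graphs}\label{sec:drg}

Let $Y$ be the adjacency matrix of a graph whose eigenvalues are all congruent to $c$ modulo $m$. Let $T$ be the adjacency matrix of $K_2$. The bipartite double $Y\otimes T$ satisfies
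\[ U(2\pi/m)=I\otimes e^{-2\pi\ii cT/m}, \]
and the distance between the two copies of a vertex is the length of a shortest odd closed walk through that vertex.

For the complete graph $K_m$ with $m\ge3$, we get a distance-regular abelian Cayley graph with angle $2\pi/m$ at distance three. The Hoffman--Singleton and Higman--Sims graphs have eigenvalues $7,2,-3$ and $22,2,-8$. Their bipartite doubles are distance-regular \cite{bcn} and have angle $\pi/5$ at distance five. So the threshold of four in the next section is sharp for group schemes, and it does not hold in all schemes.


\section{Group Schemes}

In a normal Cayley graph, $U(\tau)$ is central in the group algebra. The fibres are therefore the cosets of a normal subgroup $K$, and up to a phase the gate is
\[ W_\varphi=\sum_{\psi\in\Irr(K)}e^{-2\pi\ii\varphi(\psi)}E_\psi\ \in\CC[K]. \]
Here $E_\psi$ is the central idempotent of $\psi$, and $\varphi:\Irr(K)\to\RR/\ZZ$ vanishes at the trivial character.

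Given such $K$ and $\varphi$, we say that $W_\varphi$ {\em occurs at separation $D$} if there is a connected normal Cayley graph, on a group with $K$ as a normal subgroup, in which $K$ has separation at least $D$ and $U(\tau)=e^{\ii\zeta}W_\varphi$ for some $\tau>0$.

We call $\varphi$ {\em rational} if it has values in $\QQ/\ZZ$ and is constant on Galois orbits. For abelian $K$, let $K_p$ be its Sylow $p$-subgroup, and let $K[2]=\{k\in K:k^2=1\}$.

\begin{theorem}\label{thm:main}
Let $K$ be a finite group and let $\varphi$ be as above.
\begin{enumerate}[(a)]
\item $W_\varphi$ occurs at separation $2$ if and only if $\varphi$ is rational.
\item $W_\varphi$ occurs at separation $3$ if and only if $\varphi$ is rational, $K$ is abelian, and for every prime $p$ the $p$-part $\varphi_p(\psi)$ depends only on the restriction of $\psi$ to $K_pK[2]$.
\item $W_\varphi$ occurs at separation $4$ if and only if $\varphi$ is rational, $K$ is abelian, and for every prime $p$ the $p$-part $\varphi_p(\psi)$ depends only on the restriction of $\psi$ to $K_p$. In this case it occurs at every separation.
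\end{enumerate}
\end{theorem}

The condition in (c) says that $W_\varphi$ is a tensor product of gates on the groups $K_p$, the gate on $K_p$ having $p$-power order. Such gates can be produced efficiently, and many copies can be produced at once.

\begin{theorem}\label{thm:linear}
Suppose $K$ and $\varphi$ satisfy the condition in (c). There are constants $C$ and $\tau$ such that, for all $D,t\ge1$, the gate $W_\varphi^{\otimes t}$ on $K^t$ occurs at separation $D$ and time $\tau$ in an abelian Cayley graph of valency at most $C(D+t)$ and order at most $C^{D+t}$.
\end{theorem}

The dependence of the valency on $D$ cannot be improved. By Theorem~\ref{thm:rational}, a graph of valency $k$ with such a revival has at most $2k+1$ distinct eigenvalues, so its diameter is at most $2k$.

\subsection{Separating the Primes}

We prove the necessity of the conditions in Theorem~\ref{thm:main}. The restrictions on the primes hold for arbitrary weights.

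\begin{proposition}\label{prop:rigid}
Let $X$ be a connected weighted normal Cayley graph on $G$, and let $K$ be a normal subgroup of separation at least $2$ with $U(\tau)=e^{\ii\zeta}W_\varphi$. Then $\varphi$ has values in $\QQ/\ZZ$, and it is rational if $X$ is a graph. If the separation is at least $3$, then $K$ is central and $\varphi_p(\psi)$ depends only on the restriction of $\psi$ to $K_pK[2]$. If it is at least $4$, then $\varphi_p(\psi)$ depends only on the restriction to $K_p$.
\end{proposition}
\begin{proof}
Let $\lambda=\tau/2\pi$, let $S$ be the support of $A$, and let $\theta_1$ be the eigenvalue of the trivial character. Whenever $\chi\in\Irr(G)$ lies over $\psi\in\Irr(K)$, we have
\begin{equation}\label{eq:phase}
\lambda\theta_\chi\equiv\lambda\theta_1+\varphi(\psi)\pmod{\ZZ}.
\end{equation}
By Theorem~\ref{thm:rational}, all $\lambda\theta_\chi$ are rational, and for a graph all $\theta_\chi$ are integers. With Lemma~\ref{lem:galois}, this proves the first claim. It also shows that $S$ is a union of rational classes.

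Let $s\in S$ have order $n$. By the Chinese remainder theorem, a residue $e$ modulo $n$ is a sum of two units if $n$ is odd or $e$ is even. Otherwise it is a sum of three units. Hence
\begin{equation}\label{eq:short}
l\in\langle s\rangle\quad\Longrightarrow\quad l\in S^2\cup S^3\ \text{ and }\ l^2\in S^2 .
\end{equation}

Now suppose the separation is at least $3$. For $k\in K$ and $s\in S$, the element $(ksk^{-1})s^{-1}$ lies in $K\cap S^2$, so it is trivial. As $S$ generates $G$, the subgroup $K$ is central.

Fix a prime $p$ and write $K=K_p\times L$. Let $P$ be a Sylow $p$-subgroup of $G$. Then $P$ contains $K_p$, and $m=[G:P\times L]$ is prime to $p$. Fix $\xi\in\Irr(K_p)$, and choose $\eta\in\Irr(P)$ of least degree among those lying over $\xi$. Degrees of irreducible characters of $P$ are powers of $p$. Restricting to $P$, we see that $\eta(1)$ divides $\chi(1)$ for every $\chi\in\Irr(G)$ lying over $\xi$.

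For $\nu\in\Irr(L)$, let $t_\nu$ be the trace of $A$ on the representation of $G$ induced from the character $\eta\otimes\nu$ of $P\times L$. This representation has dimension $m\eta(1)$. All its constituents lie over $\xi\otimes\nu$ and have degree divisible by $\eta(1)$. So \eqref{eq:phase} gives
\begin{equation}\label{eq:trace1}
\lambda t_\nu/\eta(1)\equiv m\big(\lambda\theta_1+\varphi(\xi\otimes\nu)\big)\pmod{\ZZ}.
\end{equation}
On the other hand, since $A$ is central, the formula for an induced character gives
\begin{equation}\label{eq:trace2}
t_\nu=m\sum_{y\in P}\sum_{l\in L}A(yl)\,\eta(y)\nu(l).
\end{equation}
The elements $y$ and $l$ commute and have coprime orders, so $l\in\langle yl\rangle$. By \eqref{eq:short}, only terms with $l^2=1$ contribute to \eqref{eq:trace2}. If the separation is at least $4$, only terms with $l=1$ contribute. So $t_\nu$ depends only on the restriction of $\nu$ to $L\cap K[2]$ in the first case, and it is independent of $\nu$ in the second. By \eqref{eq:trace1}, the same holds for $m\varphi(\xi\otimes\nu)$. Multiplication by $m$ is injective on $\ZZ[1/p]/\ZZ$, so it holds for $\varphi_p(\xi\otimes\nu)$.
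\end{proof}

\subsection{Constructions}

We first show how to remove weights.

\begin{lemma}\label{lem:simple}
Let $\Sigma$ be a union of rational classes that generates $G$. Let $H\in\ZZ[G]$ be supported on $\Sigma$ and constant on rational classes. Let $R$ be an abelian group of order $M\ge3$. For some $n\le M|\Sigma|$, there is a connected normal Cayley graph on $G\times R^n$ of valency at most $M^2|\Sigma|$ with
\[ U(2\pi/M)=e^{-2\pi\ii H/M}. \]
Its generators have the form $(s,r)$ with $s\in\Sigma$ and $r\ne0$. If a product of two generators lies in $G\times\{0\}$, then their first coordinates lie in the same rational class.
\end{lemma}
\begin{proof}
List the rational classes in $\Sigma$ as $B_1,\dots,B_n$, repeating each between $1$ and $M$ times, so that $\sum_iB_i\equiv-H\pmod M$. Let $R_i$ be the $i$-th factor of $R^n$, and take the connection set
\[ \bigcup_i B_i\times(R_i\setminus\{0\}). \]
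The eigenvalues of $R_i\setminus\{0\}$ are $M-1$ and $-1$, and rational classes have integer eigenvalues. So on each irreducible representation the eigenvalue of the graph is congruent to that of $H$ modulo $M$. Every element of $R_i$ is a difference of two nonzero elements, so the graph is connected. The remaining claims are immediate.
\end{proof}

The next lemma spreads a gate over many small subgroups. We use two cited results. For every prime power $\ell$ and every $m\ge1$, there is a function field over $\FF_{\ell^2}$ of genus less than $\ell^m$ with at least $(\ell-1)\ell^m$ rational places \cite{gast}. In the ring $\WW_j(F)$ of Witt vectors of length $j$, the $i$-th coordinate of a sum, and of a product with a fixed scalar, is a polynomial that is homogeneous of weight $p^i$, when the $k$-th coordinates have weight $p^k$ (see \cite[Chapter II]{serre}).

\begin{lemma}\label{lem:share}
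Let $K$ be an abelian $p$-group of exponent dividing $p^e$, where $e\ge1$, and let $b\ge1$. There is a power $M$ of $p$ with the following property. For all $D,t\ge1$, there is an abelian group $G\supseteq K^t$ of exponent dividing $p^e$, generated by at most $M(D+t)$ subgroups of order at most $M$, whose union $\Sigma$ satisfies:
\begin{enumerate}[(i)]
\item no product of fewer than $D$ elements of $\Sigma$ is a nontrivial element of $K^t$;
\item for every $f:\Irr(K)\to p^{-b}\ZZ/\ZZ$ that is constant on Galois orbits, some $H\in M^{-1}\ZZ[G]$, supported on $\Sigma$ and constant on rational classes, has eigenvalues
\[ \theta_\chi\equiv f(\chi_1)+\dots+f(\chi_t)\pmod\ZZ , \]
where $\chi_j$ is the restriction of $\chi$ to the $j$-th copy of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a surjection $\rho:(\ZZ/p^e\ZZ)^r\to\Irr(K)$ with $r\ge1$. Put $c=b+e$ and $B=p^{c-1}r(p^e-1)$. Fix a power $\ell\ge3B+3$ of $p$, and let $q=\ell^2$.

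Given $D$ and $t$, let $m$ be least with $\ell^m\ge D+t$, and let $F$ be a function field as above. Put $n=3\ell^m$ and $N=Bn+1$. Since $N+t+1\le(\ell-1)\ell^m$, we may choose distinct rational places $P_\infty,P_1,\dots,P_t,Q_1,\dots,Q_N$. Let $\mathcal L(k)$ be the Riemann--Roch space of $kP_\infty$, and set
\[ \mathcal W_j(k)=\{(x_0,\dots,x_{j-1})\in\WW_j(F): x_i\in\mathcal L(p^ik)\text{ for all }i\}. \]
By homogeneity, this is a module over $\WW_j(\FF_q)$. Evaluation at a rational place other than $P_\infty$ is a linear map to $\WW_j(\FF_q)$.

Let $V$ be the group of all $x\in\mathcal W_e(n)^r$ whose values at $P_1,\dots,P_t$ lie in $\WW_e(\FF_p)^r=(\ZZ/p^e\ZZ)^r$. Let $G$ be the character group of $V$, so that $V=\Irr(G)$. Let $G_i\le G$ consist of the characters that factor through $x\mapsto x(Q_i)$. These subgroups have order at most $q^{er}$. They generate $G$, because $N>p^{e-1}n$ and so $x$ is determined by its values at the $Q_i$. Let $\Sigma$ be their union.

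By the Riemann--Roch theorem, the values of a function in $\mathcal L(n)$ at any $D-1+t$ of the places $P_j,Q_i$ can be prescribed. So the map
\[ V\to\Irr(K)^t,\qquad x\mapsto\big(\rho(x(P_1)),\dots,\rho(x(P_t))\big) \]
is onto, even after restriction to those $x$ that vanish at $D-1$ given places $Q_i$. Its dual embeds $K^t$ in $G$, and this stronger surjectivity is (i).

For (ii), choose $f':\Irr(K)\to p^{-c}\ZZ/\ZZ$, constant on Galois orbits, with $p^{e-1}(p-1)f'=f$. For $v\in\WW_e(\FF_p)^r$ and $x\in V$, with Witt coordinates $v_{ki}$ and $x_{ki}$, define
\[ \Delta_v(x)=\prod_{k=1}^r\prod_{i=0}^{e-1}\big(1-(x_{ki}-v_{ki})^{p-1}\big)\ \in\ \mathcal L\big(r(p^e-1)n\big). \]
Its value at $P_j$ is $1$ if $x(P_j)=v$, and is $0$ otherwise. Its value at $Q_i$ depends only on $v$ and $x(Q_i)$.

The Witt vector $[\Delta_v(x)]=(\Delta_v(x),0,\dots,0)$ lies in $\mathcal M=\mathcal W_c(r(p^e-1)n)$. Coordinates of elements of $\mathcal M$ have at most $Bn<N$ poles, so evaluation at $Q_1,\dots,Q_N$ is injective on $\mathcal M$. The Galois ring $\WW_c(\FF_q)$ is self-injective. Hence there are $\lambda_i\in\WW_c(\FF_q)$ with
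\[ \sum_{j=1}^ty(P_j)=\sum_{i=1}^N\lambda_i\,y(Q_i)\qquad\text{for all }y\in\mathcal M. \]
Choose an additive map $\kappa:\WW_c(\FF_q)\to\ZZ/p^c\ZZ$ with $\kappa(1)=1$, and put
\[ f_i'(x)=\sum_v f'(\rho(v))\,\kappa\big(\lambda_i[\Delta_v(x)](Q_i)\big). \]
Then $f'_i(x)$ depends only on $x(Q_i)$, and $\sum_if_i'(x)=\sum_jf'(\rho(x(P_j)))$.

Let $f_i(x)=\sum_uf'_i(ux)$, where $u$ runs over the units modulo $p^e$. Each $f_i$ is a Galois-invariant function on $\Irr(G_i)$, and $\sum_if_i(x)=\sum_jf(\rho(x(P_j)))$. Lift $f_i$ to a Galois-invariant function with values in $p^{-c}\ZZ$. By Lemma~\ref{lem:galois}, these values are the eigenvalues of some $H_i\in\QQ[G_i]$ that is constant on rational classes. Its denominators divide $p^cq^{er}$. Take $H=\sum_iH_i$. Since $N\le(3B\ell+1)(D+t)$, any large enough power $M$ of $p$ works for all $D$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
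We may assume $K$ is nontrivial. If $p$ does not divide $|K|$, then $\varphi_p=0$. For each $p$ dividing $|K|$, apply Lemma~\ref{lem:share} to $K_p$ and $f=\varphi_p$. This gives $G^{(p)}$, $\Sigma^{(p)}$ and $H^{(p)}$. Put
\[ G=\prod_pG^{(p)},\qquad\Sigma=\bigcup_p\Sigma^{(p)},\qquad H=\sum_pH^{(p)}. \]
Then $e^{-2\pi\ii H}=W_\varphi^{\otimes t}$, and no product of fewer than $D$ elements of $\Sigma$ is a nontrivial element of $K^t$. Also $|\Sigma|$ and $\log|G|$ are $O(D+t)$, and $MH$ has integer coefficients for some $M\ge3$ independent of $D$ and $t$. Apply Lemma~\ref{lem:simple} to $MH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition~\ref{prop:rigid}, and sufficiency in (c) is Theorem~\ref{thm:linear}.

For (a), lift $\varphi$ to a Galois-invariant function $\tilde\varphi$ with values in $\QQ$. Apply Lemma~\ref{lem:simple} with $G=\Sigma=K$ to a suitable integer multiple of $\sum_\psi\tilde\varphi(\psi)E_\psi$. No generator lies in $K\times\{0\}$.

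For (b), let $p$ be odd. As $|K[2]|$ is invertible on $\ZZ[1/p]/\ZZ$, Fourier expansion over $K[2]$ gives
\[ \varphi_p(\psi)=\sum_{l\in K[2]}\psi(l)\,f_{p,l}(\psi|_{K_p}), \]
with each $f_{p,l}$ constant on Galois orbits. For each prime $p$ such that $K_p$ or $\varphi_p$ is nontrivial, and for $p=2$, apply Lemma~\ref{lem:share} with $D=3$ and $t=1$. Let $H^{(2)}$ correspond to $\varphi_2$, and $H^{(p,l)}$ to $f_{p,l}$. In $G=\prod_pG^{(p)}$, put
\[ H=H^{(2)}+\sum_{p\text{ odd}}\ \sum_{l\in K[2]}l\,H^{(p,l)},\qquad
\Sigma=\Sigma^{(2)}\cup\bigcup_{p\text{ odd}}K[2]\,\Sigma^{(p)}. \]
Then $e^{-2\pi\ii H}=W_\varphi$. A product of two elements from one rational class in $\Sigma$ is a product of two elements of a single $\Sigma^{(p)}$, so it is not a nontrivial element of $K$. Lemma~\ref{lem:simple} now gives separation at least $3$.
\end{proof}

\subsection{Balanced Revival and Beam Splitters}

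Let $K=\{1,z\}$, and let $\varphi$ take the value $\vartheta/\pi$ at the nontrivial character. Then
\begin{equation}\label{eq:pair}
W_\varphi=e^{-\ii\vartheta}(\cos\vartheta+\ii\sin\vartheta\,z).
\end{equation}

\begin{corollary}\label{cor:dyadic}
Suppose a connected weighted normal Cayley graph has revival with angle $\vartheta$ between two vertices at distance at least four. Then $\vartheta$ is dyadic, and perfect state transfer occurs between the two vertices. If $\vartheta\not\equiv\pi/2$, then balanced revival occurs as well. Conversely, each nonzero dyadic angle occurs at distance at least $D$ in a cubelike graph of valency $O(D)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:rigid}, $\vartheta/\pi$ has order $2^k$ in $\QQ/\ZZ$, where $k\ge1$. Multiplying the time by $2^{k-1}$ gives perfect state transfer. If $k\ge2$, multiplying it by $2^{k-2}$ gives balanced revival. For the converse, take $e=1$ in Lemma~\ref{lem:share}, and take $R$ to be an elementary abelian $2$-group in Lemma~\ref{lem:simple}.
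\end{proof}

Taking $\vartheta=\pi/4$ and $D=t$ in Theorem~\ref{thm:linear}, we obtain graphs of valency $O(t)$ in which a vertex evolves to a uniform superposition of $2^t$ vertices that are pairwise at distance at least $t$.

The most symmetric gates on $r$ vertices are the beam splitters $\alpha I+\beta J$.

\begin{corollary}
Let $r\ge2$ and $\beta\ne0$. A unitary matrix $\alpha I+\beta J$ of order $r$ is, up to a phase, the gate of a revival of separation at least four in a connected normal Cayley graph if and only if, for some prime $p$, the number $r$ is a power of $p$ and the ratio of the two eigenvalues is a root of unity of $p$-power order.
\end{corollary}
\begin{proof}
The $r$ vertices form one fibre, and $\varphi$ takes a constant value $c\ne0$ on the nontrivial characters of $K$. If $c_p\ne0$ and $K\ne K_p$, then some nontrivial character is trivial on $K_p$, and the condition in Theorem~\ref{thm:main}(c) fails. If $K=K_p$ is abelian and $c=c_p$, then it holds.
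\end{proof}


\section{Weighted Graphs}

We now drop the assumption that the weights are constant on conjugacy classes.

\begin{theorem}\label{thm:all}
Let $D\ge2$ and $\vartheta\notin\pi\ZZ$. Some weighted vertex-transitive graph has revival with angle $\vartheta$ between two vertices at distance at least $D$ if and only if $\vartheta/\pi$ is rational. In that case, the graph can be taken to be a connected Cayley graph of a solvable group with positive integer weights.
\end{theorem}

The main task is to treat one odd prime. Fix an odd prime $p$, a number $\gamma\in\ZZ[1/p]\setminus\ZZ$, and $D\ge2$. We first construct a network that is invariant under a $p$-group and has a power of two as its number of orbits. We then make it vertex-transitive.

\begin{proposition}\label{prop:local}
There are a $p$-group $P$, an elementary abelian $2$-group $Q$, and rational symmetric matrices $M_0$ and $M_1$, indexed by $P\times Q$ and invariant under left multiplication by $P$, such that:
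\begin{enumerate}[(a)]
\item the eigenvalues of $M_0\pm M_1$ lie in $\pm\gamma+\ZZ$;
\item in the multigraph with an {\em even} edge for each nonzero entry of $M_0$ and an {\em odd} edge for each nonzero entry of $M_1$, every closed walk of length less than $D$ uses an even number of odd edges.
\end{enumerate}
\end{proposition}

\subsection{Odd Graphs}

The odd edges will come from the following matrix.

\begin{lemma}\label{lem:seed}
For every $N\ge1$, there are a $p$-group $P$, a nonempty finite set $\Omega$ on which $P$ acts freely, and a $P$-invariant rational symmetric matrix $Y$ indexed by $\Omega$, such that:
\begin{enumerate}[(i)]
\item the eigenvalues of $Y$ are nonzero integers;
\item the support of $Y$ has no odd closed walk of length less than $2D$;
\item in the virtual character $y\mapsto\tr(yY)$, each $\eta\in\Irr(P)$ has multiplicity congruent to $\eta(1)$ modulo $p^N$.
\end{enumerate}
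\end{lemma}
\begin{proof}
Choose $n=p^a=2k+1\ge2D$. Let $O$ be the adjacency matrix of the Odd graph, whose vertices are the $k$-subsets of an $n$-set, adjacent when disjoint. Its eigenvalues are integers, and its shortest odd cycle has length $n$ \cite{bcn}.

Let $P_0$ be a Sylow $p$-subgroup of the symmetric group $S_n$, and put $\psi(y)=\tr(yO)$ for $y\in P_0$. This is a virtual character, and it counts the $k$-sets that are disjoint from their image under $y$. All cycles of $y$ are odd. So $\psi(y)=n$ if $y$ is an $n$-cycle, and $\psi(y)=0$ otherwise. The group $P_0$ is an $a$-fold iterated wreath product of $\ZZ/p\ZZ$, and by induction its proportion of $n$-cycles is $(1-1/p)^a$. Hence $c=\langle\psi,1\rangle=(p-1)^a$ is prime to $p$.

Let $P=P_0^r$. For nonempty $T\subseteq\{1,\dots,r\}$, let $P_T$ be the diagonal copy of $P_0$ on the coordinates in $T$. Inducing the action on the Odd graph from $P_T$ to $P$ gives a disjoint union of Odd graphs, with $P$-invariant adjacency matrix $O_T$. Put
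\[ Y'=\bigoplus_{T\ne\emptyset}(-1)^{|T|+1}O_T . \]
By Frobenius reciprocity, the multiplicity of $\eta=\eta_1\otimes\dots\otimes\eta_r$ in $y\mapsto\tr(yY')$ is
\[ \sum_{T\ne\emptyset}(-1)^{|T|+1}\Big\langle\psi,\ \prod_{i\in T}\eta_i\prod_{i\notin T}\eta_i(1)\Big\rangle
=c\,\eta(1)-\Big\langle\psi,\ \prod_{i=1}^r\big(\eta_i(1)-\eta_i\big)\Big\rangle . \]
Every value of $\eta_i(1)-\eta_i$ is divisible by $1-e^{2\pi\ii/n}$, a power of which is divisible by $p$. So for large $r$, the last inner product is an integer divisible by $p^N$, for every $\eta$.

Let $Y''=(J/|P|)\otimes Y'$, where $J$ is indexed by $P$ and $P$ acts diagonally. This action is free, $\tr(yY'')=\tr(yY')$, and the only possible new eigenvalue is $0$. Finally, let
\[ Y=u\,Y''\otimes I_2+v\,I\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}, \]
where $u$ and $v$ are integers, $2uc\equiv1\pmod{p^N}$, and $v$ exceeds the spectral radius of $uY''$. Neither step creates a shorter odd closed walk, and $\tr(yY)=2u\tr(yY')$.
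\end{proof}

\subsection{Interlacing Spectra}

Put $L=2D+2$. For a finite list of {\em plus points} $\Lambda_+$ and {\em minus points} $\Lambda_-$, define the {\em difference vector} by
\[ \delta_j=\sum_{x\in\Lambda_+}x^j-\sum_{x\in\Lambda_-}x^j,\qquad j=1,\dots,L . \]
An {\em interlacing pair of size $m$} has $m$ real points of each sign, all distinct and alternating in sign along the line. Let $\mathbf v$ be the difference vector of $\Lambda_\pm=\{\pm\gamma\}$.

\begin{lemma}\label{lem:spectra}
There is an integer $N$ with the following property. Let $\theta\in\ZZ$ and $\delta\in\theta\mathbf v+p^N\ZZ_{(p)}^L$. Suppose that $\delta$ is the difference vector of interlacing pairs of all large sizes. Then for all large $m\equiv\theta\pmod{p^N}$, it is the difference vector of an interlacing pair of size $m$ with $\Lambda_\pm\subset\pm\gamma+\ZZ_{(p)}$.
\end{lemma}
\begin{proof}
For $\ell=1,\dots,L$ we construct a {\em block} of distinct points, with plus points in $\gamma+\ZZ$ and minus points in $-\gamma+\ZZ$, whose two $j$-th power sums agree for $0\le j<\ell-1$ and differ for $j=\ell-1$. For $\ell=1$, take the single plus point $\gamma$.

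For $\ell=k+1\ge2$ we use a variant of Prouhet's construction \cite{wright}. Let $h$ be the denominator of $\gamma$, and let $\mathcal X$ be the set of sums $\sum_{i<k}d_i(h+1)^i$ with $0\le d_i<h$. The polynomial $\sum_{x\in\mathcal X}w^x$ is a product of $k$ factors, each with a simple zero at every $h$-th root of unity other than $1$. So the sum of $x^j$ over the elements of $\mathcal X$ in one residue class modulo $h$ is independent of the class for $j<k$, but not for $j=k$. Since $2\gamma h$ is a unit modulo $h$, some two classes $r+2\gamma h$ and $r$ have different $k$-th power sums. Their images under $x\mapsto(x-r)/h-\gamma$ are the plus and minus points of the block.

Let the blocks have $s_+$ plus points and $s_-$ minus points in total. Translate the $\ell$-th block by $t_\ell$, and let $\Theta(t)$ be the difference vector of all the translated blocks. Its $\ell$-th coordinate is a nonzero multiple of $t_\ell$ plus a polynomial in $t_1,\dots,t_{\ell-1}$. So $\Theta$ has a polynomial inverse over $\QQ$.

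Let $y$ be a list of $m-s_+$ further plus points and $m-s_-$ further minus points, with difference vector $\delta(y)$. Put $t(y)=\Theta^{-1}(\delta-\delta(y))$. Then $y$ and the blocks translated by $t(y)$ together have difference vector $\delta$. We find a suitable $y$ over $\RR$ and another over $\QQ_p$.

Over $\RR$, start with an interlacing pair of size $m-s_+-s_-$ and difference vector $\delta$. Translate the blocks so that their points are distinct from each other and from the points of this pair. Give each block point a nearby companion of the opposite sign, on the side that preserves alternation. This changes the difference vector by as little as we please. We restore it by slightly moving $L$ of the original points, which is possible because the Jacobian is a nonzero multiple of a Vandermonde determinant. So there is a real $y$ for which the whole configuration is an interlacing pair.

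Over $\QQ_p$, let $y$ consist of $p^N-1$ copies of each untranslated block, with the remaining plus and minus points placed at $\gamma$ and $-\gamma$. Then
\[ \delta-\delta(y)=\Theta(0)+(\delta-m\mathbf v)+p^N\mathbf w , \]
where $\mathbf w$ depends only on the blocks. As $N$ grows, the right side tends $p$-adically to $\Theta(0)$, uniformly in $\theta$, $\delta$ and $m$. Fix $N$ so large that $t(y)\in\ZZ_p^L$. Then all plus and minus points of the configuration lie in $\gamma+\ZZ_p$ and $-\gamma+\ZZ_p$, respectively.

Both conditions on $y$ are open, and $\QQ$ is dense in $\RR\times\QQ_p$. So some rational $y$ satisfies both.
\end{proof}

\subsection{Jacobi Matrices}

A {\em Jacobi matrix} is a real symmetric tridiagonal matrix with positive off-diagonal entries. We index its rows from $0$. Jacobi matrices with spectra on two lattices give revival on weighted paths \cite{gvz}. Here we need a family of them whose first rows depend polynomially on a parameter.

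\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $N$ from Lemma~\ref{lem:spectra}, and then $P$, $\Omega$ and $Y$ from Lemma~\ref{lem:seed}.

\medskip\noindent{\em The first rows.}
For a Jacobi matrix $Z$ of order greater than $D$, and for $\theta\ne0$, put $Z_\pm=Z\pm\gamma\theta\,\ee_0\ee_0^T$ and $g(x)=\ee_0^T(xI-Z)^{-1}\ee_0$. The spectra of $Z_+$ and $Z_-$ form an interlacing pair, and
\begin{equation}\label{eq:ratio}
\frac{\det(xI-Z_+)}{\det(xI-Z_-)}=\frac{1-\gamma\theta g(x)}{1+\gamma\theta g(x)} .
\end{equation}
Take logarithms and expand at infinity. We see that, for fixed $\theta$, the difference vector of the two spectra and the moments $(Z^j)_{00}$ with $j\le2D+1$ determine each other. These moments in turn determine, and are determined by, the entries $Z_{jj}$ and $Z_{j-1,j}$ with $j\le D$.

Say that $Z$ {\em begins with} $\beta=(\beta_1,\dots,\beta_D)$ if $Z_{jj}=0$ and $Z_{j-1,j}^2=\beta_j$ for $j\le D$. The difference vector is then a polynomial $\delta(\theta,\beta)$ with rational coefficients, and it characterizes the matrices that begin with $\beta$. We use the classical continued fraction
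\[ \frac{(1+t)^\theta-(1-t)^\theta}{(1+t)^\theta+(1-t)^\theta}
=\cfrac{\theta t}{1+\cfrac{(\theta^2-1)t^2}{3+\cfrac{(\theta^2-4)t^2}{5+\cdots}}}\ , \]
a special case of the continued fraction of Gauss \cite[Chapter XVIII]{wall}. Setting $t=\gamma/x$ and comparing with \eqref{eq:ratio} gives the polynomial identity
\[ \delta(\theta,\beta^*(\theta))=\theta\mathbf v,\qquad\text{where }\ \beta^*_j(\theta)=\frac{\gamma^2(j^2-\theta^2)}{4j^2-1}. \]

The $\beta_j^*(\theta)$ need not be positive, so we replace them by $p$-adically close positive polynomials. As $p$ is odd, $-1=u_1^2+u_2^2$ in $\QQ_p$. Hence every $f$ satisfies
\[ f=\Big(\frac{f+1}2\Big)^2+\Big(u_1\frac{f-1}2\Big)^2+\Big(u_2\frac{f-1}2\Big)^2 . \]
Take $f=\beta_j^*$, approximate $u_1$ and $u_2$ by rationals, and add the square of a high power of $p$. We obtain rational polynomials $b_{j1},\dots,b_{j4}$ of degree at most one such that $\beta_j(\theta)=\sum_kb_{jk}(\theta^2)^2$ is positive for all real $\theta$, and
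\begin{equation}\label{eq:close}
\delta(\theta,\beta(\theta))\in\theta\mathbf v+p^N\ZZ_{(p)}^L\qquad\text{for all }\theta\in\ZZ .
\end{equation}

\medskip\noindent{\em The orders.}
Write $\QQ^\Omega$ as an orthogonal sum of irreducible $\QQ[P]$-modules $V_i$, with $Y$ acting on $V_i$ as the nonzero integer $\theta_i$. Characters of a $p$-group with $p$ odd have Schur index one \cite[Corollary 10.14]{isaacs}. So an irreducible $\QQ[P]$-module $V$ with complex constituent $\eta$ has multiplicity $\eta(1)$ in $\QQ[P]$, and Lemma~\ref{lem:seed}(iii) says that
\[ \sum_{V_i\cong V}\theta_i\equiv\eta(1)\pmod{p^N}. \]
Every $V$ occurs among the $V_i$, since $P$ acts freely. Choose a large $s$ with $2^s\equiv1\pmod{p^N}$. We can then choose arbitrarily large integers $m_i\equiv\theta_i\pmod{p^N}$ with
\begin{equation}\label{eq:free}
\bigoplus_iV_i^{m_i}\cong\QQ[P]^{2^s}.
\end{equation}

\medskip\noindent{\em The remaining rows.}
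Real Jacobi matrices beginning with $\beta(\theta_i)$ exist in every large order. So by \eqref{eq:close} and Lemma~\ref{lem:spectra}, there is an interlacing pair $\Lambda_\pm\subset\pm\gamma+\ZZ_{(p)}$ of size $m_i$ with difference vector $\delta(\theta_i,\beta(\theta_i))$.

Let $F_\pm$ be the monic polynomials with zeros $\Lambda_\pm$. Since $\delta_1=2\gamma\theta_i$, the polynomial $(F_--F_+)/(2\gamma\theta_i)$ is monic of degree $m_i-1$. It alternates in sign on $\Lambda_+$, so its zeros strictly interlace those of $F_+$. The Euclidean algorithm therefore gives a Jacobi matrix with characteristic polynomial $F_+$, for which deleting row and column $0$ gives this polynomial. Its diagonal entries and the squares of its off-diagonal entries are rational. Call it $Z^{(i)}+\gamma\theta_i\ee_0\ee_0^T$. Then $Z^{(i)}\pm\gamma\theta_i\ee_0\ee_0^T$ has spectrum $\Lambda_\pm$, and so $Z^{(i)}$ begins with $\beta(\theta_i)$.

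\medskip\noindent{\em Assembly.}
Let $\mathsf q(b_1,\dots,b_4)$ be the $4\times4$ matrix of multiplication by the quaternion with these coordinates, so that $\mathsf q^T\mathsf q=(\sum_kb_k^2)I$. In $Z^{(i)}$, replace each diagonal entry $c$ by $cI_4$. Replace the $(j-1,j)$ entry by a rational quaternion matrix of the same norm, and the $(j,j-1)$ entry by its transpose. For $j\le D$ use $\mathsf q(b_{j1}(\theta_i^2),\dots,b_{j4}(\theta_i^2))$, and for $j>D$ use Lagrange's four-square theorem. These block matrices define a self-adjoint $P$-invariant operator $M_0$ on
\[ \mathcal V=\bigoplus_iV_i\otimes\QQ^{m_i}\otimes\QQ^4 . \]
Call the index in $\QQ^{m_i}$ the {\em layer}. Let $M_1$ act as $\gamma Y\otimes I_4$ on layer $0$ and as zero elsewhere. On the $i$-th summand, $M_0\pm M_1$ is similar to a direct sum of copies of $Z^{(i)}\pm\gamma\theta_i\ee_0\ee_0^T$. So its eigenvalues lie in $\pm\gamma+\ZZ_{(p)}$. Multiplying both operators by an integer that clears the denominators prime to $p$, and is congruent to $1$ modulo the denominator of $\gamma$, gives (a).

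Each of the layers $0,\dots,D$ is a copy of $\QQ^\Omega\otimes\QQ^4$, and we give it the standard basis. The other layers form $\mathcal F\otimes\QQ^4$, where $\mathcal F$ is a free $\QQ[P]$-module by \eqref{eq:free}. In a basis of $\mathcal F$ permuted freely by $P$, the inner product has a $P$-invariant positive definite rational Gram matrix $C$. The algebra $\QQ[C]$ is a product of totally real fields, in which $C$ is totally positive. By Siegel's theorem \cite{siegel}, totally positive elements of a number field are sums of four squares, so $C=C_1^2+\dots+C_4^2$ with $C_k\in\QQ[C]$. Then $\mathsf q(C_1,\dots,C_4)$ is a $P$-equivariant isometry from $\mathcal F\otimes\QQ^4$ to the same module with the standard inner product. Hence $\mathcal V$ has a rational orthonormal basis that is permuted freely by $P$, with $2^{s+2}$ orbits. We index it by $P\times Q$, where $Q$ is elementary abelian of order $2^{s+2}$.

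It remains to check (b). Odd edges lie in layer $0$. So a closed walk of length less than $D$ that uses one stays in the layers below $D$. There the blocks of $M_0$ are polynomials of degree at most one in $Y^2$. Project the walk to $\Omega$. Each even edge becomes a walk of length $0$ or $2$ in the support of $Y$, and each odd edge becomes a walk of length $1$. The result is a closed walk of length less than $2D$, so its length is even by Lemma~\ref{lem:seed}(ii).
\end{proof}

\subsection{Restoring Transitivity}

We superpose all $Q$-translates of the network in Proposition~\ref{prop:local}. Auxiliary idempotents ensure that at most one translate acts in each invariant subspace. Independent signs, used much as in Kilian's randomization of group products \cite{kilian}, prevent different translates from creating short cuts.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Suppose a weighted vertex-transitive graph has such a revival. Then $U(\tau)=e^{\ii\zeta}(\cos\vartheta\,I+\ii\sin\vartheta\,T)$, where $T$ is a symmetric permutation matrix that commutes with $A$, and $\tr A=\tr AT=0$. On each eigenspace of $T$, the eigenvalues of $\tau A/2\pi$ are congruent modulo $\ZZ$ and sum to zero. So they are rational, and hence so is $\vartheta/\pi$.

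For the converse, suppose first that $\vartheta=-\pi\gamma$ with $\gamma\in\ZZ[1/p]$ and $p$ odd. Take $M_0$ and $M_1$ from Proposition~\ref{prop:local}, and put $\Gamma=P\times Q$. Let $E$ be the elementary abelian $2$-group with basis
\[ c_{j,q},\quad g_{j,q,\omega}\qquad(1\le j\le D,\ q\in Q,\ \omega\in\Gamma). \]
An element $(y,q')$ of the $j$-th factor of $\Gamma^D$ acts on $E$ by $c_{j,q}\mapsto c_{j,q'q}$ and $g_{j,q,\omega}\mapsto g_{j,q'q,(y,q')\omega}$. It fixes the basis elements with other first index. Put
\[ C_j=\langle c_{j,q}:q\in Q\rangle,\qquad\varepsilon_j=\prod_qc_{j,q},\qquad z_j=\varepsilon_1\cdots\varepsilon_j,\qquad z_0=1 . \]
Then $z=z_D$ is a central involution of the solvable group $G=E\rtimes\Gamma^D$.

The characters of $C_j$ with value $-1$ at $\varepsilon_j$ correspond to the subsets of $Q$ of odd size. As $Q$ is a $2$-group, it permutes these subsets freely. Add the primitive idempotents of a set of orbit representatives, and let $f_{j,q}\in\QQ[C_j]$ be the translate of this sum by $q$. The $f_{j,q}$ are orthogonal idempotents with sum $(1-\varepsilon_j)/2$.

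Let $\Sigma_j\subseteq E$ be the union of the cosets
\begin{equation}\label{eq:cosets}
C_j\,g_{j,q,\omega}\,g_{j,q,\omega'}\,z_j^k\qquad\text{with }k\in\{0,1\}\text{ and }M_k(q^{-1}\omega,q^{-1}\omega')\ne0 .
\end{equation}
Define a symmetric matrix $H_j$, indexed by $\Gamma$ and with entries in $\QQ[E]$, by
\[ H_j(\omega,\omega')=\sum_{q\in Q}f_{j,q}\,g_{j,q,\omega}\,g_{j,q,\omega'}\,(M_0+z_jM_1)(q^{-1}\omega,q^{-1}\omega')+\kappa\sum_{x\in\Sigma_j}x . \]
Here $\kappa$ is an integer large enough to make all coefficients nonnegative. Let $H_j$ act on the $j$-th coordinate of $\Gamma^D$, and put $H=\sum_jH_j$. We regard $H$ as a matrix indexed by $E\times\Gamma^D$: its entry at $(x,\omega),(x',\omega')$ is the coefficient of $xx'$ in $H(\omega,\omega')$. Since $M_0$ and $M_1$ are $P$-invariant, applying an element of $\Gamma^D$ to an entry of $H$ has the same effect as applying it to both indices. So $H$ is invariant under the regular action of $G$.

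We compute the spectrum one character $\chi$ of $E$ at a time. If $\chi(\varepsilon_j)=1$, then $\chi(H_j)$ is an integer multiple of $J$. If $\chi(\varepsilon_j)=-1$, then $\chi$ annihilates the sum over $\Sigma_j$ and all but one of the $f_{j,q}$. In that case $\chi(H_j)$ is conjugate, by a signed permutation matrix, to $M_0+\chi(z_j)M_1$. In both cases the eigenvalues of $\chi(H_j)$ are congruent to $\gamma(\chi(z_j)-\chi(z_{j-1}))/2$ modulo $\ZZ$. The $H_j$ act on different coordinates, so their eigenvalues add. The sum telescopes to $\gamma(\chi(z)-1)/2$. Hence $e^{-2\pi\ii H}$ is the gate \eqref{eq:pair} with $\vartheta=-\pi\gamma$.

Next we bound the distance from $1$ to $z$. A walk between them writes $z$ as a product of elements of the cosets \eqref{eq:cosets}, one for each step. Suppose there are fewer than $D$ steps. The $g_{j,q,\omega}$ must cancel. So for each $j$ and $q$, the corresponding edges $\{q^{-1}\omega,q^{-1}\omega'\}$ form a multigraph in which all degrees are even. It splits into closed walks of length less than $D$. By Proposition~\ref{prop:local}(b), an even number of its edges have $k=1$. Thus all factors $z_j^k$ cancel, and $z$ lies in the product of those $C_j$ that were used. This is impossible, since some $j$ was not used and $z$ has a nontrivial component in every $C_j$.

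Now let $\vartheta/\pi$ be any rational number. For each $p$ at which it has a nonzero $p$-part, we have a group $G_p$, a central involution $z^{(p)}$, and a nonnegative symmetric $H^{(p)}\in\QQ[G_p]$ that gives this part of the angle at time $2\pi$ and at distance at least $D$. For $p=2$ we use Corollary~\ref{cor:dyadic} and rescale. In the central product of the $G_p$ that identifies the $z^{(p)}$, take the sum of the $H^{(p)}$. The summands commute, so the angles add. A walk from $1$ to the common involution yields, for some $p$, a walk from $1$ to $z^{(p)}$ that is no longer. So its length is at least $D$.

Finally, delete the constant diagonal, clear denominators, and pass to the component of the identity. These steps change only the phase and the time.
\end{proof}


\section{Conclusion}

For group schemes, the gates that occur on non-adjacent vertices are now classified at every separation. For weighted vertex-transitive graphs, so are the angles of two-vertex revival. The two answers differ: normal Cayley graphs admit only dyadic angles at distance four or more, while general weighted Cayley graphs admit every rational angle at every range.

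Our methods leave the following questions open.
\begin{enumerate}[(1)]
\item Can the graphs in Theorem~\ref{thm:all} be taken unweighted? Lemma~\ref{lem:simple} does not apply to them, because their edges do not split into commuting integral layers.
\item In an arbitrary association scheme, can revival with a non-dyadic angle occur at arbitrarily large distance? Section~\ref{sec:drg} shows that distance five is possible, even for distance-regular graphs.
\end{enumerate}


\end{document}
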